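# EQUILIBRIUM REINSURANCE PROBLEMS AND FORWARD–BACKWARD SDES FOR GENERAL INSURANCE MODELS

Claude

*Autonomous unpublished manuscript*

In this paper the safety loading of a general, non-Markovian insurance model is determined by market clearing. Finitely many companies pay dividends and trade reinsurance contracts that may depend on the claim size. Their positions are constrained and some risks may be uninsurable, so the market is incomplete. We prove that an equilibrium exists on every finite horizon, for heterogeneous utility functions whose absolute risk aversion is bounded above and away from zero. The proof rests on a Peano-type theorem for fully coupled *forward–backward stochastic differential equations* driven by a marked point process with an atomless mark distribution. Under a growth condition, such a system has an adapted solution in any dimension as soon as its random coefficients are continuous in the unknowns. No monotonicity, Lipschitz or smallness condition is needed, and the jumps of the forward equation may depend on those of the backward one. An example shows that this theorem fails for the standard Poisson process.

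**1. Introduction.** In most optimal reinsurance problems the price of reinsurance is part of the data. Liu–Ma [23] studied such a problem for a non-Markovian reserve, with a retention that depends on the claim size and is confined to $[0,1]$. They reduced utility maximization to a coupled forward–backward stochastic differential equation (FBSDE) with jumps, whose solvability they left open. Their work raises two broader questions. When does a fully coupled FBSDE with jumps have a solution? And is there a safety loading at which the cover that some companies want to buy is exactly the cover that the others want to sell?

This paper treats both questions for models whose information is generated by a marked point process $N$. We consider $d$ companies with reserves

$$
\begin{aligned}
X^i_t=x^i_0&+\int_0^t(c^i_s-D^i_s)\,ds-\int_0^t\!\!\int_E\kappa_s(z)I^i_s(z)\,\nu_s(dz)\,ds\\
&+\int_{(0,t]}\int_E\big(I^i_s(z)-f^i_s(z)\big)N(ds\,dz).
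\end{aligned}\tag{1.1}
$$

Here $\nu_s(dz)\,ds$ is the compensator of $N$, $c^i$ is the premium rate, $D^i$ the dividend rate, $f^i$ the claim, and $I^i$ the net indemnity bought from the market. The price is $\kappa=1+\rho$, where the loading $\rho$ is now an unknown.

The equilibrium problem goes back to Borch [9]; see Aase [1] for continuous time. When all risks can be exchanged freely, marginal utilities are proportional and only finitely many weights have to be found. A constraint such as $0\le I^i\le f^i$, or an uninsurable risk, destroys this reduction. The existence of equilibria in incomplete continuous-time markets is a long-standing problem. The results known to us rely on special preferences, mostly exponential, usually with a Markovian or smallness assumption [15, 20, 29, 30], or concern special two-agent economies [8]. Dynamic programming for a single controller with random coefficients [22, 26] does not apply, since an equilibrium is not the solution of one control problem.

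The first-order conditions form a multidimensional FBSDE in which the forward jump depends on the backward jump. This is the analogue of a diffusion coefficient depending on $Z$. The standard existence theorems require a short horizon [3], nondegenerate Markovian coefficients [12, 24], monotonicity [27, 28], or structural conditions in dimension one [25]. Otherwise one turns to weak solutions [4].

Our first main result, Theorem 4.2, gives solutions adapted to the original filtration without any of these assumptions. Its essential hypothesis is that the marks have no atoms, which holds when claim sizes are continuously distributed. Proposition 4.3 shows that this hypothesis cannot be dropped. Our second main result, Theorem 6.2, is the existence of an equilibrium. To our knowledge it is the first such theorem in continuous time that allows incompleteness, general utilities, non-Markovian data and an arbitrary horizon at once.

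Several ingredients are borrowed. The reduction to ordinary differential equations between jumps is used for backward equations by Confortola–Fuhrman–Jacod [11]. The decreasing iteration on sets of states and marginal utilities comes from Duffie–Geanakoplos–Mas-Colell–McLennan [13]; see also [2]. Atomless noise is used to obtain convexity in discrete time in [10, 14, 18]. Kakutani's theorem is applied to boundary value problems in [21], and the price player is that of Arrow–Debreu [5]. There are two new steps. Lemma 4.1 solves the relation at a jump together with the boundary value problem that follows it. This is necessary because the sets of continuations are not convex. Lemma 6.1 bounds marginal utilities independently of any limit on prices or positions.

We should state the limits of the results. There is no Brownian motion, so risky assets move by jumps only. Utilities are defined on the whole line, and reserves are not required to stay nonnegative. Thus we do not solve the particular system (6.19) of [23], and our theorems do not contain the Brownian results cited above. Uniqueness is not claimed.

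The rest of the paper proceeds as follows. Section 2 formulates the market. Section 3 introduces the FBSDE and its continuation sets, and Section 4 proves its solvability. Section 5 applies this to a truncated market, and Section 6 removes the truncation.

**2. Preliminaries and market model formulations.** Fix $T>0$, a Polish space $E$ of marks and a finite Borel measure $\nu$ on $E$, with $\Lambda=\nu(E)>0$. A *history* is a finite list
$$h=(t_1,z_1,\dots,t_j,z_j),\qquad 0<t_1<\dots<t_j<T,\quad z_l\in E.$$
Let $\Omega_j$ be the set of histories of length $j$, and let $\Omega=\bigcup_{j\ge0}\Omega_j$. We write $\tau(h)=t_j$, with $\tau(\emptyset)=0$, and $h\oplus(t,z)$ for $h$ followed by $(t,z)$.

Let $P_0$ be the Poisson law on $\Omega$, whose restriction to $\Omega_j$ is $e^{-\Lambda T}\prod_l dt_l\,\nu(dz_l)$. Let $N$ be the counting measure of $\omega\in\Omega$, let $N_t=N((0,t]\times E)$, and let $(\mathcal F_t)$ be the completed filtration of $N$. We denote by $\omega^t$ and $\omega^{t-}$ the events of $\omega$ up to $t$ and strictly before $t$. Predictable fields are identified with Borel functions of $(\omega^{t-},t,z)$; see [11]. If a set of histories is $P_0$-null, then almost no $\omega$ has an initial segment in it. Our basic assumption is the following.

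(H1) The measure $\nu$ has no atoms.

Under the physical probability $P\ll P_0$, the compensator of $N$ is $\nu_t(dz)\,dt$, where $\nu_t(dz)=\lambda_t(z)\nu(dz)$ and $\lambda$ is predictable with values in $[0,1]$. Since $\nu$ can be rescaled, this allows any bounded intensity. Write $\tilde N=N-\nu_t(dz)\,dt$, and let $\mathbb E_t$ be the conditional $P$-expectation given $\mathcal F_t$. We have

$$\mathbb E_t\,e^{p(N_T-N_t)}\le\exp\{\Lambda T(e^p-1)\},\qquad p\ge0.\tag{2.1}$$

In statements about the market, "a.e." refers to $P(d\omega)\,\nu_t(dz)\,dt$. All amounts are expressed in discounted units.

Company $i$ has position limits $\underline I^i\le0\le\overline I^i$ and a terminal endowment $B^i$. An outside market buys cover at the price $\underline\kappa$ and sells it at the price $\overline\kappa$. The market is closed where $\underline\kappa=0$ and $\overline\kappa=\infty$. We assume that the following hold for some constant $L\ge1$.

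(H2) The fields $c^i,f^i,\underline I^i,\overline I^i,\underline\kappa,\overline\kappa$ are predictable, and $B^i$ is Borel on $\Omega$. Moreover $|c^i|,|f^i|,|B^i|\le L$ and
$$0\le\underline\kappa\le\overline\kappa\le\infty,\qquad\underline\kappa\le L,\qquad\overline\kappa\ge1/L.$$
The position limits may be infinite.

(H3) The function $U^i_1:[0,T]\times[0,L]\to\mathbb R$ is bounded and Borel, and it is continuous and concave in its second variable. The function $U^i_2$ belongs to $C^2(\mathbb R)$, and
$$\psi_i:=(U_2^i)'>0,\qquad 1/L\le\varrho_i:=-\psi_i'/\psi_i\le L.$$

DEFINITION 2.1. A strategy $(I,D)$ is *admissible* for company $i$ if it is predictable, $\underline I^i\le I\le\overline I^i$ and $0\le D\le L$ a.e., and $\mathbb E\int_0^T\!\int_E|I|^2\nu_t(dz)\,dt<\infty$. For a bounded price $\kappa$, its utility is
$$J^i(\kappa;I,D)=\mathbb E\Big\{\int_0^TU^i_1(t,D_t)\,dt+U_2^i(X^i_T+B^i)\Big\},$$
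where $X^i$ is given by (1.1).

The function $U^i_2$ is bounded above by (H3), so $J^i$ is well defined in $[-\infty,\infty)$. A bound on the dividend rate is also imposed in [7].

DEFINITION 2.2. An *equilibrium* consists of a bounded predictable price $\kappa>0$ and admissible strategies $(I^i,D^i)$, $1\le i\le d$, such that:

(i) $(I^i,D^i)$ maximizes $J^i(\kappa;\cdot)$ for every $i$;

(ii) a.e., $\underline\kappa\le\kappa\le\overline\kappa$, with $\kappa=\overline\kappa$ where $\sum_iI^i>0$ and $\kappa=\underline\kappa$ where $\sum_iI^i<0$.

In a closed market, (ii) says that $\sum_iI^i=0$.

REMARK 2.3. A cedent with retention $\alpha\in[0,1]$, as in [23], has $I^i=(1-\alpha)f^i\in[0,f^i]$. A pure reinsurer has $f^i=0$ and $I^i\le0$. Setting both limits equal to zero on a set of marks excludes a company from that part of the market. If this is done for all companies, those risks are uninsurable. On marks where $\underline\kappa=\overline\kappa$ the price is exogenous, and $I^i$ represents investment in a financial market with jumps.

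We shall use four known facts. Recall that analytic sets are universally measurable, and are stable under countable unions and intersections and under Borel images and preimages.

(F1) (Jankov–von Neumann; [19], Theorem 18.1.) An analytic subset of a product of Polish spaces has a universally measurable selector over its projection. For any finite Borel measure, this selector agrees a.e. with a Borel map.

(F2) ([19], Theorem 29.26.) If $S_1,S_2$ are Polish, $A\subset S_1\times S_2$ is analytic and $\mu$ is a finite Borel measure on $S_2$, then $\{s:\mu(S_2\setminus A_s)=0\}$ is analytic.

(F3) (Richter, Aumann; [6].) Assume (H1). Let $\Gamma(z)$, $z\in E$, be uniformly bounded compact subsets of a Euclidean space, nonempty $\nu$-a.e., with analytic graph. Then the $\nu$-integrals of the measurable selections of $\Gamma$ form a compact convex set, with support function $p\mapsto\int_E\max_{w\in\Gamma(z)}(p\cdot w)\,\nu(dz)$.

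(F4) (Kakutani–Fan–Glicksberg; [16, 17].) A correspondence from a nonempty compact convex subset of a Banach space into itself, with closed graph and nonempty convex values, has a fixed point.

**3. Forward–backward systems and continuation sets.** In this section and the next, null sets refer to $P_0$, $dt$ and $\nu$. Let $V$ be a nonempty compact convex subset of a Euclidean space. We look for adapted càdlàg processes $X,Y$ in $\mathbb R^n,\mathbb R^m$ and predictable fields $Z,v$ in $\mathbb R^m,V$ such that, with $\Theta_s(z)=(X_{s-},Y_{s-},Z_s(z),v_s(z))$,

$$
\left\{\begin{aligned}
X_t&=x_0+\int_0^t\!\!\int_Eb(s,z,\Theta_s(z))\,\nu(dz)\,ds+\int_{(0,t]}\int_E\gamma(s,z,\Theta_s(z))\,N(ds\,dz),\\
Y_t&=g(X_T)+\int_t^T\!\!\int_Ek(s,z,\Theta_s(z))\,\nu(dz)\,ds-\int_{(t,T]}\int_EZ_s(z)\,N(ds\,dz),\\
v_s(z)&\in\Phi(s,z,\Theta_s(z))\quad\text{a.e.}
\end{aligned}\right.\tag{3.1}
$$

The coefficients $b,\gamma,k,\Phi$ also depend on the history $h=\omega^{s-}$, and $g$ depends on $\omega$. When $V$ is a single point, (3.1) is an ordinary FBSDE. Equations written with the compensated measure are included, since compensators can be absorbed into $b$ and $k$. We make two assumptions.

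(H4) The functions $b,\gamma,k$ are Borel in $(h,t,z,x,y,\zeta,v)$ and continuous in $(x,y,\zeta,v)$. The function $g$ is Borel in $(h,x)$ and continuous in $x$. The correspondence $\Phi$ has nonempty convex values in $V$ and a Borel graph, which is closed for each fixed $(h,t,z)$.

(H5) For a constant $M>0$ and a nondecreasing function $\ell:[0,\infty)\to[0,\infty)$,
$$|g|\le M,\qquad|k|\le M(1+|y|+|\zeta|),\qquad|b|+|\gamma|\le\ell(|y|+|\zeta|)(1+|x|).$$

Let $\beta(t)=(M+\frac13)e^{3M\Lambda(T-t)}-\frac13$, so that

$$\beta(t)=M+\int_t^T\Lambda M(1+3\beta(s))\,ds.\tag{3.2}$$

Put $C_0=\ell(3\beta(0))$, $A=\{|\zeta|\le2\beta(0)\}\times V$ and $G=(b,-k)$. We abbreviate $\xi=(x,y)$ and $a=(\zeta,v)$.

DEFINITION 3.1. A *continuation set* is an analytic set $\mathcal C\subset\Omega\times\mathbb R^{n+m}$ whose sections $\mathcal C(h)$ are closed and contained in $\{|y|\le\beta(\tau(h))\}$. For $\tau(h)<t<T$, $z\in E$ and $|y|\le\beta(t)$, its *response set* $\mathcal R_{\mathcal C}(h,t,z,\xi)$ consists of all $a=(\zeta,v)\in A$ such that
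$$v\in\Phi(h,t,z,\xi,a),\qquad\big(x+\gamma(h,t,z,\xi,a),\,y+\zeta\big)\in\mathcal C(h\oplus(t,z)).$$
We call $\mathcal C$ *viable* if all its response sets are nonempty.

Response sets are compact, and their joint graph is analytic. For $a\in\mathcal R_{\mathcal C}(h,t,z,\xi)$ we have $|\zeta|\le2\beta(t)$, and hence

$$|k|\le M(1+3\beta(t)),\qquad|b|+|\gamma|\le C_0(1+|x|).\tag{3.3}$$

A *path at $h$* is a continuous map $\xi=(x,y)$ on $[\tau(h),T]$ with $|y(s)|\le\beta(s)$. For such a path, let $\mathcal W_{\mathcal C}(h,\xi)$ be the set of functions

$$w(s)=\int_EG(h,s,z,\xi(s),a(s,z))\,\nu(dz),\tag{3.4}$$

where $a$ is Borel and $a(s,z)\in\mathcal R_{\mathcal C}(h,s,z,\xi(s))$ for a.e. $(s,z)\in(\tau(h),T)\times E$. Functions that agree a.e. are identified.

DEFINITION 3.2. Such a pair $(\xi,a)$ is a *$\mathcal C$-arc at $h$* if $\xi$ is absolutely continuous, $\xi'=w$ a.e. and $y(T)=g(h,x(T))$. We put
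$$\mathcal T\mathcal C=\{(h,\xi(\tau(h))):(\xi,a)\text{ is a }\mathcal C\text{-arc at }h\}.$$

An arc describes the solution for as long as no further event occurs, together with its response to every possible next event. The operator $\mathcal T$ preserves inclusions.

For a finite Borel measure $\mu$ on a Polish space, let $\mathbb L(\mu)$ be the Polish space of $A$-valued elements of $L^1(\mu)$. We fix representatives so that $(\alpha,z)\mapsto\alpha(z)$ is jointly Borel. To do so, take conditional expectations along a generating sequence of finite partitions, and use their limit where it exists and a fixed point of $A$ elsewhere.

The following lemma is the only place where (H1) is used.

LEMMA 3.3. *Assume* (H1), (H4) *and* (H5), *and fix $h\in\Omega$.*

(i) *For a continuation set $\mathcal C$ and a path $\xi$ at $h$, the set $\mathcal W_{\mathcal C}(h,\xi)$ is convex. It is nonempty if $\mathcal C$ is viable.*

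(ii) *Let $\mathcal C_1\supset\mathcal C_2\supset\cdots$ be continuation sets with intersection $\mathcal C$. Suppose that paths $\xi_j$ converge uniformly to $\xi$, and that $w_j\in\mathcal W_{\mathcal C_j}(h,\xi_j)$ converge weakly in $L^2$ to $w$. Then $w\in\mathcal W_{\mathcal C}(h,\xi)$.*

PROOF. Write $\mathcal R(s,z)=\mathcal R_{\mathcal C}(h,s,z,\xi(s))$, and suppose for the moment that this set is nonempty a.e. Put
$$\Gamma(s,z)=\{G(h,s,z,\xi(s),a):a\in\mathcal R(s,z)\},\qquad\sigma_p(s,z)=\max_{u\in\Gamma(s,z)}p\cdot u.$$
The sets $\Gamma(s,z)$ are compact and uniformly bounded, and their graph is analytic. In particular $\sigma_p$ is universally measurable. We claim that a bounded Borel function $w$ belongs to $\mathcal W_{\mathcal C}(h,\xi)$ if and only if

$$p\cdot w(s)\le\int_E\sigma_p(s,z)\,\nu(dz)\qquad\text{for a.e. }s\text{ and all rational }p.\tag{3.5}$$

Necessity is clear. Conversely, assume (3.5). By (F3), for a.e. $s$ the vector $w(s)$ is the integral of a selection of $\Gamma(s,\cdot)$. By (F1), this selection has the form $G(h,s,z,\xi(s),\alpha(z))$, where $\alpha\in\mathbb L(\nu)$ and $\alpha(z)\in\mathcal R(s,z)$ for $\nu$-a.e. $z$. The set of pairs $(s,\alpha)$ such that
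$$\alpha(z)\in\mathcal R(s,z)\ \ \nu\text{-a.e.},\qquad\int_EG(h,s,z,\xi(s),\alpha(z))\,\nu(dz)=w(s)$$
is analytic by (F2). So (F1) provides a Borel map $s\mapsto\alpha_s$ with these properties for a.e. $s$. The function $a(s,z)=\alpha_s(z)$ satisfies (3.4), which proves the claim.

If $\mathcal W_{\mathcal C}(h,\xi)$ is nonempty, then $\mathcal R$ is nonempty a.e., and convexity follows from (3.5). If $\mathcal C$ is viable, (F1) gives a selection of $\mathcal R$. This proves (i).

For (ii), let $a_j$ represent $w_j$ as in (3.4). The sections of the $\mathcal C_j$ are closed and decreasing. By (H4), for a.e. $(s,z)$ every cluster point of $a_j(s,z)$ therefore lies in $\mathcal R(s,z)$. Thus $\mathcal R$ is nonempty a.e., and
$$\limsup_j\,p\cdot G(h,s,z,\xi_j(s),a_j(s,z))\le\sigma_p(s,z).$$
The terms on the left are uniformly bounded. Fatou's lemma on $S\times E$, for an arbitrary Borel set $S\subset(\tau(h),T)$, gives $\int_Sp\cdot w\,ds\le\int_S\int_E\sigma_p\,d\nu\,ds$. Hence (3.5) holds. □

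LEMMA 3.4. *Assume* (H1), (H4) *and* (H5). *If $\mathcal C$ is a continuation set, then the set of triples $(h,\xi,a)$ forming a $\mathcal C$-arc is analytic, and $\mathcal T\mathcal C$ is a continuation set. If continuation sets $\mathcal C_j$ decrease to $\mathcal C$, then $\bigcap_j\mathcal T\mathcal C_j=\mathcal T\mathcal C$.*

PROOF. Extend $\xi$ as a constant to $[0,\tau(h)]$, and regard $(h,\xi,a)$ as a point of $\Omega\times C([0,T];\mathbb R^{n+m})\times\mathbb L(dt\otimes\nu)$. The bound on $y$, the integrated differential equation and the terminal condition are Borel conditions. The condition that $a$ lie a.e. in the response sets is analytic by (F2). Hence the set of arcs is analytic, and so is its Borel image $\mathcal T\mathcal C$.

Now fix $h$, and let $(\xi_j,a_j)$ be $\mathcal C_j$-arcs at $h$ whose initial points converge. By (3.3) and Gronwall's inequality, the $\xi_j$ are uniformly bounded and uniformly Lipschitz. Along a subsequence, $\xi_j\to\xi$ uniformly and $\xi_j'\to\xi'$ weakly in $L^2$. By Lemma 3.3(ii) and the continuity of $g$, the path $\xi$ belongs to a $\mathcal C$-arc.

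Taking $\mathcal C_j\equiv\mathcal C$ shows that $(\mathcal T\mathcal C)(h)$ is closed. Taking a constant initial point shows that $\bigcap_j\mathcal T\mathcal C_j\subset\mathcal T\mathcal C$. The reverse inclusion follows from monotonicity. □

**4. Existence of adapted solutions.** It would not be enough to know that each $x$ has some continuation $y$. The forward jump depends on the continuation chosen, and the sections of $\mathcal T\mathcal C$ need not be convex, so one cannot apply a fixed point theorem to them. We therefore work with the whole path after the jump, where Lemma 3.3 supplies convexity.

LEMMA 4.1. *Assume* (H1), (H4) *and* (H5), *and let $\mathcal C$ be a viable continuation set. Then $\mathcal T\mathcal C$ is viable. Moreover, for every $x_0$ there is $y_0$ with $(x_0,y_0)\in(\mathcal T\mathcal C)(\emptyset)$.*

PROOF. Fix $(h,t,z)$ and $\xi^\circ=(x^\circ,y^\circ)$ with $|y^\circ|\le\beta(t)$. Put $h'=h\oplus(t,z)$ and $r=(1+C_0)(1+|x^\circ|)$. Let $\mathcal K$ be the set of paths $\xi=(x,y)$ at $h'$ that satisfy
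$$1+|x(s)|\le re^{C_0\Lambda(s-t)},\qquad t\le s\le T,$$
and have Lipschitz constant at most $\Lambda\{C_0re^{C_0\Lambda T}+M(1+3\beta(0))\}$. This set is nonempty, convex and compact in the uniform norm.

For $(\xi,v)\in\mathcal K\times V$, put $\zeta=y(t)-y^\circ$. Let $\Psi(\xi,v)$ be the set of all $(\tilde\xi,\tilde v)$ such that $\tilde v\in\Phi(h,t,z,\xi^\circ,\zeta,v)$ and, for some $w=(w^x,w^y)\in\mathcal W_{\mathcal C}(h',\xi)$,

$$
\begin{aligned}
\tilde x(s)&=x^\circ+\gamma(h,t,z,\xi^\circ,\zeta,v)+\int_t^sw^x(u)\,du,\\
\tilde y(s)&=g(h',x(T))-\int_s^Tw^y(u)\,du.
\end{aligned}\tag{4.1}
$$

Since $|\zeta|\le2\beta(t)$, we have $1+|\tilde x(t)|\le r$. Then (3.3) gives the required bound on $\tilde x$ and the Lipschitz bound, while (3.2) and (3.3) give $|\tilde y(s)|\le\beta(s)$. So $\Psi$ maps $\mathcal K\times V$ into itself.

The values of $\Psi$ are nonempty and convex by Lemma 3.3(i), because (4.1) is affine in $w$. Its graph is closed. Indeed, along a convergent sequence in the graph the corresponding functions $w_j$ are uniformly bounded. A subsequence converges weakly, and Lemma 3.3(ii) and (H4) allow us to pass to the limit in (4.1).

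By (F4), $\Psi$ has a fixed point $(\xi,v)$. The path $\xi$ belongs to a $\mathcal C$-arc at $h'$ starting from
$$\big(x^\circ+\gamma(h,t,z,\xi^\circ,\zeta,v),\ y^\circ+\zeta\big),$$
and $v\in\Phi(h,t,z,\xi^\circ,\zeta,v)$. Thus $(\zeta,v)\in\mathcal R_{\mathcal T\mathcal C}(h,t,z,\xi^\circ)$.

For the last assertion, repeat the argument with $h'=\emptyset$, $t=0$ and $x^\circ=x_0$, omitting $v$ and the term $\gamma$. □

We can now prove the first main result.

THEOREM 4.2. *Assume* (H1), (H4) *and* (H5). *Then, for every $x_0\in\mathbb R^n$, the system* (3.1) *has a solution $(X,Y,Z,v)$ in the filtration of $N$, with $|Y_t|\le\beta(t)$ and $|Z|\le2\beta(0)$.*

PROOF. Let $\mathcal C_0=\{(h,x,y):|y|\le\beta(\tau(h))\}$. This set is viable: take $\zeta=0$, and choose $v$ by applying (F4) to $\Phi$. Put $\mathcal C_{j+1}=\mathcal T\mathcal C_j$. Since $\mathcal C_1\subset\mathcal C_0$, the sequence decreases. By Lemmas 3.4 and 4.1, each $\mathcal C_j$ is a viable continuation set, and the intersection $\mathcal C_\infty$ satisfies

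$$\mathcal C_\infty=\mathcal T\mathcal C_\infty.\tag{4.2}$$

The sets $\{y:(x_0,y)\in\mathcal C_j(\emptyset)\}$ are nonempty, compact and decreasing. Let $y_0$ be a common point.

We construct initial points $\xi_h^0$ and arcs $(\xi^h,a^h)$ by induction on the length of $h$, starting from $\xi^0_\emptyset=(x_0,y_0)$. Suppose that $h\mapsto\xi_h^0$ is Borel on $\Omega_j$, and that $\xi^0_h\in\mathcal C_\infty(h)$ for a.e. $h\in\Omega_j$. By (4.2), Lemma 3.4 and (F1), there is a Borel map $h\mapsto(\xi^h,a^h)$ which, for a.e. $h\in\Omega_j$, gives a $\mathcal C_\infty$-arc at $h$ starting from $\xi_h^0$. Writing $\xi^h=(x^h,y^h)$ and $a^h=(\zeta^h,v^h)$, define

$$\xi^0_{h\oplus(s,z)}=\Big(x^h(s)+\gamma\big(h,s,z,\xi^h(s),a^h(s,z)\big),\ y^h(s)+\zeta^h(s,z)\Big).\tag{4.3}$$

This map is Borel on $\Omega_{j+1}$. By the definition of an arc and Fubini's theorem, its value lies in $\mathcal C_\infty(h\oplus(s,z))$ for a.e. $(h,s,z)$. This completes the induction.

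Finally, set
$$(X_t,Y_t)(\omega)=\xi^{\omega^t}(t),\qquad(Z_t(z),v_t(z))(\omega)=a^{\omega^{t-}}(t,z).$$
The first pair is adapted and càdlàg, and the second is predictable. For a.e. $\omega$, none of the finitely many initial segments of $\omega$ is exceptional. The differential equations of the arcs then give (3.1) between events, and (4.3) gives the jumps. The last arc gives $Y_T=g(\omega,X_T)$. The inclusion for $v$ and the bounds follow from the definition of an arc. □

Boundedness of $g$ cannot be replaced by linear growth. For example, take $T=\Lambda=1$, $x_0=1$, $b=y$, $\gamma=k=0$ and $g(x)=x$. On the event $\{N_1=0\}$ we would have $Y_0=1+Y_0$. The next result shows that (H1) is also needed. It adapts the classical chattering example of control theory.

PROPOSITION 4.3. *Let $N$ be a standard Poisson process and $T=1$. There is a system* (3.1) *with no variable $v$, and with bounded coefficients satisfying* (H4) *and* (H5), *that has no solution.*

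PROOF. Let $x=(x^1,x^2,x^3)\in\mathbb C\times\mathbb R\times\mathbb R$ and $y\in\mathbb R^2$. Put
$$[r]=(r\vee0)\wedge1,\qquad\chi(r)=2\operatorname{dist}(r,\mathbb Z),\qquad\mu=[y^1],\qquad u=[y^2+\zeta^2].$$
Take $x_0=0$, $k=0$ and $g(x)=([x^2],[x^3])$. Up to and including the first event, let
$$b=\big(e^{2\pi\mathrm iu},\ |x^1|\wedge1,\ 0\big),\qquad\gamma=\big(0,\ 0,\ (1-\mu)u+\mu\chi(2t/\mu)\big),$$
where $\mu\chi(2t/\mu)=0$ if $\mu=0$. Afterwards let $b=\gamma=0$. These coefficients are bounded and continuous in the unknowns.

Suppose that a solution exists. Before the first event it is given by deterministic functions $x(t),y(t),\zeta(t)$. The function $y$ is constant and $x^3\equiv0$. The terminal condition on $\{N_1=0\}$ gives $\mu=[x^2(1)]$. The terminal condition on $\{N_1=1\}$ gives
$$u(t)=(1-\mu)u(t)+\mu\chi(2t/\mu)\qquad\text{for a.e. }t.$$

If $\mu>0$, then $u(t)=\chi(2t/\mu)$ a.e. Since $\int_0^1e^{2\pi\mathrm i\chi(r)}dr=0$, the function $x^1$ vanishes at the multiples of $\mu/2$. Hence $|x^1|\le\mu/2$, and so $\mu\le x^2(1)\le\mu/2$, which is impossible.

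If $\mu=0$, then $x^2(1)=0$ and so $x^1\equiv0$. This contradicts $|(x^1)'|=1$ a.e. □

The same proof applies to an atomless probability $\nu$ if $u$ is replaced by $\int_E[y^2+\zeta^2(z)]\,\nu(dz)$. Thus the integral form of the coefficients in (3.1) cannot be replaced by general continuous functionals of $Z$.

**5. The truncated market.** We return to the market, and assume (H1)–(H3) from now on. For $K\ge L$, consider the nonempty intervals
$$\mathcal I^i_K=[\underline I^i\vee(-K),\ \overline I^i\wedge K],\qquad\mathcal P_K=[\underline\kappa\vee K^{-1},\ \overline\kappa\wedge K].$$

LEMMA 5.1. *There are predictable $\kappa\in\mathcal P_K$, $I^i\in\mathcal I_K^i$ and $D^i\in[0,L]$ with the following properties. Let $X^i$ be given by* (1.1), *and put $H^i_t=\mathbb E_t\,\psi_i(X^i_T+B^i)$. Then*

$$dH^i_t=\int_E\big(\hat H^i_t(z)-H^i_{t-}\big)\tilde N(dt\,dz)\tag{5.1}$$

*for a predictable field $\hat H^i$, and both $H^i$ and $|\hat H^i|$ are bounded by a random variable with finite moments of all orders. Moreover, a.e.:*

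(i) *$I^i$ maximizes $I\mapsto(\hat H^i-\kappa H^i_-)I$ on $\mathcal I_K^i$;*

(ii) *$D^i$ maximizes $D\mapsto U_1^i(t,D)-H^i_-D$ on $[0,L]$;*

(iii) *$\kappa$ maximizes $\kappa'\mapsto\kappa'\sum_iI^i$ on $\mathcal P_K$.*

*The maximization in* (ii) *holds $dP\,dt$-a.e.*

PROOF. We apply Theorem 4.2 with $n=m=d$ and
$$v=(I,\kappa,\delta)\in V=[-K,K]^d\times[K^{-1},K]\times[0,L]^d.$$
Define
$$b^i=\frac{c^i-\delta^i}{\Lambda}-\lambda\kappa I^i,\qquad\gamma^i=I^i-f^i,\qquad g^i=\frac{\psi_i(x^i+B^i)}{\psi_i(x^i)},$$
and, with $H^i=y^i\psi_i(x^i)$ and $\hat H^i=(y^i+\zeta^i)\psi_i(x^i+\gamma^i)$,
$$k^i=\lambda\,\frac{\hat H^i-H^i}{\psi_i(x^i)}-\varrho_i(x^i)\,y^ib^i.$$
Let $\Phi$ be the product of the sets of maximizers in (i), (iii) and (ii), with the objectives evaluated at the current $(x,y,\zeta,v)$.

Each objective is continuous, and is concave in the variable being maximized, so $\Phi$ has nonempty convex values and a closed graph for fixed $(h,t,z)$. Its graph is Borel, since maximality can be tested at countably many points. Thus (H4) holds. Since $\log\psi_i$ is $L$-Lipschitz and $b,\gamma$ are bounded, (H5) holds too.

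Take the solution given by Theorem 4.2. It is also a solution under $P\ll P_0$. Put
$$D^i_t=\Lambda^{-1}\int_E\delta^i_t(z)\,\nu(dz),\qquad H^i_t=Y^i_t\psi_i(X^i_t).$$
Then $X^i$ satisfies (1.1), and (i) and (iii) hold. The set of maximizers in (ii) is a closed interval that does not depend on $z$, so it contains the average $D^i_t$.

Between events, the chain rule gives
$$\frac{dH^i}{dt}=\psi_i(X^i)\int_E\big(-k^i-\varrho_i(X^i)Y^ib^i\big)\,d\nu=-\int_E(\hat H^i-H^i)\,d\nu_t.$$
At an event, $H^i$ jumps to $\hat H^i$. This proves (5.1).

Finally, $Y$ and $Z$ are bounded and $\sup_t|X^i_t|\le C(1+N_T)$, where $C$ may depend on $K$ and $x_0$. So $|H^i|$ and $|\hat H^i|$ are at most $C'e^{C'N_T}$ for some $C'$. By (2.1), this bound has finite moments of all orders. Hence $H^i$ is a martingale, and its terminal value is $\psi_i(X^i_T+B^i)$. □

The next lemma is the usual verification argument, in conditional form.

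LEMMA 5.2. *Fix $i$ and $t\in[0,T]$. Let $(I',D')$ be admissible for company $i$, with reserve $X'$. Suppose that it agrees with $(I^i,D^i)$ on $[0,t]$, and that $(\hat H^i-\kappa H^i_-)(I'-I^i)\le0$ a.e. Then*
$$\mathbb E_t\Big\{\int_t^TU_1^i(s,D'_s)\,ds+U^i_2(X'_T+B^i)\Big\}\le\mathbb E_t\Big\{\int_t^TU_1^i(s,D^i_s)\,ds+U^i_2(X^i_T+B^i)\Big\}.$$

PROOF. Drop the index $i$ and put $\bar X=X'-X$, so that $\bar X_t=0$. By (1.1), (5.1) and the product rule,
$$
\begin{aligned}
H_T\bar X_T={}&\int_t^T\Big\{\int_E(\hat H-\kappa H_-)(I'-I)\,d\nu_s-H_-(D'-D)\Big\}ds\\
&+\int_{(t,T]}\int_E\big\{\hat H(\bar X_-+I'-I)-H_-\bar X_-\big\}\tilde N(ds\,dz).
\end{aligned}
$$
Admissibility gives $\sup_s|\bar X_s|\in L^2$. By Lemma 5.1 and the Cauchy–Schwarz inequality, the last integrand is integrable against $dP\,d\nu_s\,ds$. The last term therefore has conditional mean zero. The hypothesis and Lemma 5.1(ii) now give
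$$\mathbb E_t\{H_T\bar X_T\}\le\mathbb E_t\int_t^T\big(U_1(s,D_s)-U_1(s,D_s')\big)\,ds.$$
By concavity, $U_2(X_T'+B)\le U_2(X_T+B)+H_T\bar X_T$. Adding the two inequalities proves the lemma. □

**6. Existence of equilibrium.** The bound on $Y$ obtained from Theorem 4.2 grows with $K$. We now obtain a better one from two economic facts. Each company is free to stop trading, and trades among the companies do not change their total reserve.

LEMMA 6.1. *There is a constant $C_*$, depending only on $L,\Lambda,T$ and $d$, such that for every $K\ge L$ the processes of Lemma 5.1 satisfy*
$$\Big|\log\frac{H^i_t}{\psi_i(X^i_t)}\Big|\le C_*\qquad\text{for all }t\text{ and }i,\ P\text{-a.s.}$$

PROOF. In this proof all constants depend only on $L,\Lambda,T$ and $d$. By right-continuity it suffices to consider a fixed $t$. Put
$$\Delta^i=X^i_T+B^i-X^i_t,\qquad\varphi_i(r)=\frac{U_2^i(X_t^i+r)-U^i_2(X^i_t)}{\psi_i(X^i_t)}.$$
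The ratio to be estimated is $\mathbb E_t\varphi_i'(\Delta^i)$. Integrating the bounds in (H3) gives

$$-e^{L|r|}\le\varphi_i(r)\le L(1-e^{-r/L}),\qquad e^{-Lr^+}\le\varphi_i'(r)\le1+L\varphi_i(r)^-.\tag{6.1}$$

For the last inequality, note that $\varphi_i'(r)\le1$ for $r\ge0$, while $\varphi_i'(r)-1=-\int_r^0\varphi_i''\le L\int_r^0\varphi_i'$ for $r<0$.

*The upper bound.* Apply Lemma 5.2 with $I'=I^i\mathbf 1_{[0,t]}$ and $D'=D^i$. This is allowed because $0\in\mathcal I_K^i$. The corresponding increment $\Delta'=X_T'+B^i-X_t^i$ satisfies
$$|\Delta'|\le2LT+L+L(N_T-N_t).$$
By (6.1) and (2.1),
$$\mathbb E_t\varphi_i(\Delta^i)\ge\mathbb E_t\varphi_i(\Delta')\ge-C.$$
Using (6.1) again, and in particular $\varphi_i\le L$, we obtain

$$\mathbb E_te^{-\Delta^i/L}\le C,\qquad\mathbb E_t\varphi_i'(\Delta^i)\le C.\tag{6.2}$$

*The lower bound.* Let $\kappa^0=(1\vee\underline\kappa)\wedge\overline\kappa$. Then $\kappa^0\in[1/L,L]\cap\mathcal P_K$, and Lemma 5.1(iii) gives

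$$(\kappa^0-\kappa)\sum_iI^i\le0.\tag{6.3}$$

Let $Q$ be the probability under which $N$ has compensator $\kappa^0_s(z)\nu_s(dz)\,ds$. Its density process $\Pi$ with respect to $P$ satisfies $0<\Pi_T/\Pi_t\le e^{\Lambda T}L^{N_T-N_t}$. Hence, by (2.1),

$$\mathbb E_t(\Pi_T/\Pi_t)^2\le C.\tag{6.4}$$

Under $Q$, the total reserve $\sum_iX^i$ has drift
$$\sum_i(c^i-D^i)+\int_E\Big\{(\kappa^0-\kappa)\sum_iI^i-\kappa^0\sum_if^i\Big\}d\nu_s.$$
By (6.3), this is at most $d(L+L^2\Lambda)$. The jumps and their intensity are bounded, so the compensated jump term is a $Q$-martingale. Therefore $\mathbb E^Q_t\sum_i\Delta^i\le C$.

On the other hand, $r^-\le2Le^{-r/(2L)}$. So (6.2), (6.4) and the Cauchy–Schwarz inequality give $\mathbb E_t^Q(\Delta^i)^-\le C$ for every $i$. Combining the two bounds, we get $\mathbb E_t^Q(\Delta^i)^+\le C_1$ for every $i$, with a constant $C_1>0$.

It follows that $Q(\Delta^i\le2C_1\mid\mathcal F_t)\ge1/2$. By (6.4) and the Cauchy–Schwarz inequality, $P(\Delta^i\le2C_1\mid\mathcal F_t)\ge1/(4C)$. Finally, (6.1) gives
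$$\mathbb E_t\varphi_i'(\Delta^i)\ge e^{-2LC_1}/(4C).$$
Together with (6.2), this proves the lemma. □

We are ready for the second main result.

THEOREM 6.2. *Assume* (H1)–(H3). *Then, for any initial reserves $x_0^1,\dots,x_0^d$, there exists an equilibrium in which $\kappa$, $1/\kappa$ and all $|I^i|$ are bounded by a constant depending only on $L,\Lambda,T$ and $d$. The marginal utilities $H^i_t=\mathbb E_t(U_2^i)'(X_T^i+B^i)$ and their post-event values $\hat H^i$ satisfy, a.e.,*

$$\frac{\hat H^i_t(z)}{H^i_{t-}}\ge\kappa_t(z)\quad\text{on }\{I^i>\underline I^i\},\qquad\frac{\hat H^i_t(z)}{H^i_{t-}}\le\kappa_t(z)\quad\text{on }\{I^i<\overline I^i\}.\tag{6.5}$$

PROOF. Put $c_*=2C_*+L^2$ and $K_0=L\vee e^{c_*}$. Choose a number $K$, depending only on $L,\Lambda,T$ and $d$, with
$$K>K_0\vee L(c_*+\log K_0).$$
Take the processes of Lemma 5.1 for this $K$.

The bound of Lemma 6.1 holds just before and just after every event. By the compensation formula, it therefore holds a.e. for the predictable ratio $\hat H^i/\psi_i(X^i_-+I^i-f^i)$. Put $R^i=\hat H^i/H^i_-$. Since $|f^i|\le L$ and $1/L\le\varrho_i\le L$, we obtain
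$$\log R^i\le c_*-I^i/L\quad\text{if }I^i\ge0,\qquad\log R^i\ge-c_*+|I^i|/L\quad\text{if }I^i\le0.$$
Because $0\in\mathcal I_K^i$, Lemma 5.1(i) gives $R^i\ge\kappa$ when $I^i>0$, and $R^i\le\kappa$ when $I^i<0$. Hence

$$I^i>0\ \Longrightarrow\ \log\kappa\le c_*-\frac{I^i}{L},\qquad I^i<0\ \Longrightarrow\ \log\kappa\ge-c_*+\frac{|I^i|}{L}.\tag{6.6}$$

Where $\kappa>K_0$, no $I^i$ is positive by (6.6). There we also have $\kappa>\kappa^0$, so (6.3) gives $\sum_iI^i\ge0$. Thus all $I^i$ vanish. By the symmetric argument, they all vanish where $\kappa<1/K_0$. Consequently, wherever some company trades, (6.6) yields

$$K_0^{-1}\le\kappa\le K_0,\qquad\max_i|I^i|\le L(c_*+\log K_0)<K.\tag{6.7}$$

In particular, the artificial position limits $\pm K$ are never reached. The objective in Lemma 5.1(i) is linear, so $I^i$ maximizes it on the whole original interval between $\underline I^i$ and $\overline I^i$. This proves (6.5). It also shows that every admissible strategy satisfies the hypothesis of Lemma 5.2 with $t=0$. Hence $(I^i,D^i)$ is optimal for company $i$.

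It remains to check market clearing. We have $\kappa\in\mathcal P_K\subset[\underline\kappa,\overline\kappa]$. If $\sum_iI^i>0$, then Lemma 5.1(iii) gives $\kappa=\overline\kappa\wedge K$. Since $\kappa\le K_0<K$ by (6.7), this means $\kappa=\overline\kappa$. In the same way, $\sum_iI^i<0$ implies $\kappa=\underline\kappa$. The proof is complete. □

Relation (6.5) is the constrained form of Borch's rule. At each event, the marginal utility of every company whose limits do not bind is multiplied by the same factor $1+\rho_t(z)$. Lemma 5.2 shows in addition that the equilibrium strategies remain conditionally optimal at every later date.

If $\nu$ has atoms, Theorem 6.2 applies after $E$ is replaced by $E\times[0,1]$ and $\nu$ by its product with Lebesgue measure. An equilibrium then exists in which contracts and prices may depend on an independent random label attached to each event. Proposition 4.3 shows that such labels cannot be avoided for general FBSDEs. Whether they can be avoided for the equilibrium problem, and whether Theorem 6.2 survives the addition of a Brownian financial market, remain open here.
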